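\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}

\def\F{\mathbb{F}}
\def\Mod{\mathrm{Mod}}
\def\Br{\mathrm{Br}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\wZ{\mathsf{Z}}
\def\wH{\mathsf{H}}
\def\wR{\mathsf{R}}
\def\wY{\mathsf{Y}}
\def\wK{\mathsf{K}}
\def\bl{\bar\lambda}

\title{Pencils on hyperelliptic Lefschetz fibrations and Horikawa surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
On the total space of every hyperelliptic Lefschetz fibration of genus $h\geq 2$ over the sphere, we construct an infinite family of Lefschetz pencils with explicit monodromy. For fiber sums of the standard fibrations $Z_h$ and $H_h$ we recover Fuller's pencils $X'_{g,h}[i]$, and we prove that these pencils are holomorphic. We then determine exactly which of our pencils on the fiber sums $Y_h(\ell)$ of even chain fibrations are isomorphic to some $X'_{g,h}[i]$. It follows that for every $k\geq 1$ the canonical pencils on the two deformation types of Horikawa surfaces with $K^2=16k$ are isomorphic, and that for every $h\geq 2$ infinitely many $Y_h(\ell)$ are symplectomorphic to fiber sums of copies of $H_h$.
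\end{abstract}
\maketitle

\section{Introduction}

Extending work of \.{I}nan\c{c} Baykur, Kenta Hayano and Naoyuki Monden \cite{BHM} and his own paper \cite{F2}, Terry Fuller defined in \cite{F3} a family of genus $g$ Lefschetz pencils $X'_{g,h}[i]$ by explicit monodromy factorizations. Here $1\leq h<g$, $2g+2=p(2h+2)+2r$ with $0\leq r\leq h$, and $0\leq i\leq 2p-1$. His main theorem says that the total space is diffeomorphic to the fiber sum $Z_h(2p-1-i)\,\#_f\,H_h(r)$ of standard genus $h$ hyperelliptic fibrations. That theorem identifies the manifold, but not the pencil. Fuller asked whether $X'_{17,2}[7]$ is the canonical pencil on $H_2(6)$, and whether similar pencils exist on the fiber sums $Y_h(\ell)$ of the fibration defined by the even chain relation.

Both questions come from the Horikawa surfaces. For odd $\ell\geq 3$, the surfaces $Y_2(\ell)$ and $H_2(2\ell)$ represent the two deformation types with $K^2=2p_g-4=8(\ell-1)$ \cite{Ho}. For $\ell=3$, Denis Auroux computed their canonical pencils and showed that they differ by a partial conjugation \cite{Au2}. Very recently, Anar Akhmedov and Ludmil Katzarkov proved that the two surfaces are diffeomorphic for all odd $\ell\geq3$ \cite{AK}, and with Auroux they proved that the canonical forms are symplectomorphic \cite{AAK}. Isomorphism of the canonical pencils is a stronger statement. For $\ell=3$, Hurwitz equivalence is established in \cite{AK} on the homology and on the two-step nilpotent quotient of the fundamental group of the fiber, and equivalence in the mapping class group is recorded there as open.

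In this paper we answer Fuller's questions and prove that the canonical pencils are isomorphic. In Section~\ref{sec:fibrations} we encode a hyperelliptic fibration, together with a section of its quotient, by a word in the braid group. In Section~\ref{sec:pencils} we turn such a word into a pencil, by a degeneration related to the degree doubling of \cite{Sm,AuK}. Our main theorem is in Section~\ref{sec:theorem}. It states that every hyperelliptic fibration of genus $h\geq2$ carries infinitely many of these pencils; that each $X'_{g,h}[i]$ is isomorphic, as a pencil, to a holomorphic one; and that the analogous pencil $Y'_{h,\ell}[s]$ on $Y_h(\ell)$ is isomorphic to some $X'_{g,h}[i]$ if and only if $s$ is odd and $\ell=(h-1)s+2$. The case $h=2$ gives all the Horikawa pairs, and the case $h\geq 3$ extends the theorems of \cite{AK,AAK} to higher fiber genus. The partial conjugation in our proof is Auroux's. In \cite{AK,AAK} its effect on the manifold is undone using two framed disks bounded by curves on a torus. We do not use those results. Instead we undo it by Hurwitz moves, by finding the twisting curve as a vanishing cycle in the rest of the factorization. The last section describes what remains open.

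We refer to \cite{GS} for Lefschetz pencils and to \cite{FM} for mapping class groups. We allow a fiber to contain several nodes, which a small perturbation separates, and we allow a component of a fiber to contain no base point. Two pencils are \emph{isomorphic} if their factorizations are related by Hurwitz moves and an orientation-preserving diffeomorphism of the fiber; an isomorphism induces a diffeomorphism of total spaces respecting the pencils \cite{BH}. Maps are composed from right to left, and loops from left to right. Throughout, $h\geq 1$ and $d=2h+2$.

\section{Three standard hyperelliptic Lefschetz fibrations}\label{sec:fibrations}

Let $c_1,\dots,c_{2h+1}$ be the standard chain on the closed surface $\Sigma_h$. The fibrations $Z_h$, $H_h$ and $Y_h$ are defined by the relators
\[
(t_{c_1}\cdots t_{c_{2h+1}})^{2h+2},\qquad (t_{c_1}\cdots t_{c_{2h+1}}t_{c_{2h+1}}\cdots t_{c_1})^2,\qquad (t_{c_1}\cdots t_{c_{2h}})^{4h+2}.
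\]
We write $Y_h(\ell)$ for the untwisted fiber sum of $\ell$ copies of $Y_h$, and likewise for the others.

\subsection{Words}
Let $D$ be a disk with $d$ marked points on its horizontal diameter, let $o$ be its top point, and let $\Br_d$ be its mapping class group. For a disk $J$ we write $T_J$ for the right-handed twist about $\partial J$, and $T=T_D$.

A \emph{spoke} is an embedded path from $o$ to a marked point. We identify it with the loop that follows it and circles its endpoint counterclockwise. A \emph{fan} is a sequence of spokes, disjoint away from $o$, which leave $o$ in counterclockwise order. Its product is the loop around its regular neighborhood. Replacing consecutive spokes $(\alpha,\beta)$ by $(\alpha\beta\alpha^{-1},\alpha)$ or $(\beta,\beta^{-1}\alpha\beta)$ gives a fan with the same product. A fan with $d$ spokes is a \emph{basis}. Any fan extends to a basis by adding spokes before and after it, with their endpoints assigned at will, and $\Br_d$ is transitive on bases. The straight spokes form a basis $(a_1,\dots,a_d)$ with product $\partial$, and
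\begin{equation}\label{eq:artin}
\sigma_j(a_j)=a_ja_{j+1}a_j^{-1},\qquad \sigma_j(a_{j+1})=a_j,\qquad T(\alpha)=\partial\alpha\partial^{-1}.
\end{equation}

For a spoke $\alpha$, let $J_\alpha\subset D\setminus\alpha$ be a disk containing the other $d-1$ points. The \emph{push along $\alpha$} is $\rho_\alpha=T_{J_\alpha}T^{-1}$. It determines $\alpha$ up to a power of $T$. Put $\rho_j=\rho_{a_j}$, with indices modulo $d$, and put $\lambda=\sigma_1\cdots\sigma_{d-1}$ and $\bl=\sigma_{d-1}\cdots\sigma_1$. Then $\rho_1=(\lambda\bl)^{-1}$ and $\rho_{j+1}=\bl^{-1}\rho_j\bl$, so that
\begin{equation}\label{eq:pushes}
\rho_k\cdots\rho_1=\bl^{-k}\lambda^{-k}.
\end{equation}

A \emph{letter} is a right-handed half twist, a push, or a twist $T_J^2$ where $J$ contains $2k+1$ marked points and $1\leq k<h$. A \emph{word} is a sequence of letters, and it is \emph{closed} if its product is a power of $T$. We write $\sim$ for Hurwitz equivalence, and $f(w)$ for the result of replacing each letter $x$ of $w$ by $fxf^{-1}$. The following standard facts (compare \cite{Au1}) will be used freely.
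\begin{itemize}
\item $w\sim f(w)$ if $f$ is the product of $w$.
\item A closed word $w$ can be permuted cyclically and moved past any letter. Moreover $w\sim f(w)$ if $f$ lies in the group generated by the letters of $w$, and $ww'\sim f(w)w'$ if $f$ lies in the group generated by the letters of $w'$.
\item Positive words in the $\sigma_j$ with the same product are equivalent, since they are related by braid relations \cite{Ga}.
\end{itemize}
We need four closed words, whose products are $T$, $1$, $T^{-2}$ and $T^{-1}$ respectively:
\[
\wZ=\lambda^d,\qquad \wH=\rho_1\lambda\bl,\qquad \wR=\rho_d\cdots\rho_1,\qquad \wY=(\sigma_{d-2}\cdots\sigma_1)^{d-1}\rho_{d-1}\cdots\rho_1 .
\]

\subsection{The words $\wZ$, $\wH$ and $\wR$}
The last assertion below refines Endo's isomorphism $Z_h(2)\cong H_h(h+1)$ \cite{En}.

\begin{Lem}\label{lem:ZHR}
Each of $\wZ,\wH,\wR$ is equivalent to all of its conjugates. For $k\geq0$ we have $\rho_k\cdots\rho_1\lambda^k\bl^k\sim\wH^k$. In particular $\wH^d\sim\wR\wZ^2$.
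\end{Lem}

\begin{proof}
The letters of $\wZ$ generate $\Br_d$, as do those of $\wH$. The word $\sigma_j(\wR)$ has the same product as $\wR$, and by \eqref{eq:artin} it differs from $\wR$ only in that $\rho_{j+1}\rho_j$ is replaced by a pair beginning with $\rho_j$. This is a Hurwitz move.

Let $w_k=\rho_k\cdots\rho_1\lambda^k\bl^k$, which is closed by \eqref{eq:pushes}, and let $f=\bl^{1-k}$. Moving the middle subword $\lambda\bl$ to the right end gives
$w_k\sim\rho_k\,w_{k-1}\,f(\lambda\bl)\sim w_{k-1}f(\wH)\sim w_{k-1}\wH$. Finally $\bl^d\sim\lambda^d$.
\end{proof}

\subsection{The word $\wY$}
Call the last marked point \emph{special}, and let $G\subset\Br_d$ be its stabilizer.

\begin{Lem}\label{lem:Y}
\begin{itemize}
\item[(a)] Choose $d-1$ spokes, in any order and with repetitions allowed, from a fan that omits the special point. Then $\wY$ is equivalent to a word whose pushes are along these spokes, in this order.
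\item[(b)] If $f\notin G$ and $\ell\geq1$, then $\wY^{2\ell-1}f(\wY)\sim\wH^{2h\ell}\wR^\ell$.
\end{itemize}
\end{Lem}

\begin{proof}
The group $G$ is generated by $\sigma_1,\dots,\sigma_{d-2},\sigma_{d-1}^2$, hence by the letters of $\wY$. So $f(\wY)\sim\wY$ for $f\in G$.

(a) Let $\wK=\sigma_{d-2}\cdots\sigma_1\rho_1$. Moving the pushes of $\wK^{d-1}$ to the right shows that $\wK^{d-1}\sim\wY$. The product of $\wK$ is $(\lambda\sigma_{d-1})^{-1}$. Put $\hat a_j=(a_1\cdots a_{j-1})a_j(a_1\cdots a_{j-1})^{-1}$. By \eqref{eq:artin}, $\lambda\sigma_{d-1}$ carries $\hat a_j$ to $\hat a_{j+1}$ for $j\leq d-2$. Conjugating a copy of $\wK$ by a power of its own product, we can therefore make its push be along any spoke of the fan $(\hat a_{d-1},\dots,\hat a_1)$. This proves (a) for that fan. Every fan omitting the special point is contained in an image of that fan under $G$.

(b) For $2\leq j\leq d-1$, let
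\[
M_j=\sigma_{j-1}\cdots\sigma_1\sigma_1\cdots\sigma_{j-1},\qquad N_j=\sigma_j\cdots\sigma_{d-1}\sigma_{d-1}\cdots\sigma_j,\qquad u=\sigma_1\cdots\sigma_{j-1}.
\]
Moving the initial subword $u$ of $\lambda\bl$ to the right end gives $\lambda\bl\sim u(N_jM_j)$. Since $u(a_j)=a_1$, Lemma~\ref{lem:ZHR} gives $\wH\sim\rho_jN_jM_j$. Nest these $d-2$ closed words. The letters of $M_j$ commute with those of $N_k$ for $k>j$, so
\[
\wH^{d-2}\sim\rho_{d-1}\cdots\rho_2\,(N_2M_2)\cdots(N_{d-1}M_{d-1})\sim\rho_{d-1}\cdots\rho_2\,NM,
\]
where $N=N_2\cdots N_{d-1}$ and $M=M_2\cdots M_{d-1}$. These are positive words for the full twists on the last and on the first $d-1$ points. Move $M$ to the front, and insert $\wR\sim\rho_1\rho_d\cdots\rho_2$ just before $N$. This gives
\[
\wH^{d-2}\wR\sim(M\rho_{d-1}\cdots\rho_1)(\rho_d\cdots\rho_2N)\sim\wY\cdot\bl^{-1}(\wY).
\]
The complement of $G$ is the single double coset $G\bl^{-1}G$, and the left side is equivalent to all its conjugates. Hence $\wY f(\wY)\sim\wH^{d-2}\wR$ for every $f\notin G$. In particular the letters of $\wY f(\wY)$ generate $\Br_d$. So in $\wY^{2\ell-1}f(\wY)$ we may conjugate $\ell-1$ of the other copies of $\wY$ by $f$, which proves (b).
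\end{proof}

\subsection{Branched covers}
Let $P$ be a Hirzebruch surface, with ruling $z\colon P\to\mathbb{CP}^1$ and fiber $F$, and let $C$ be a holomorphic section. We call $(P,B,C)$ a \emph{triple} if $B\subset P$ is a closed surface with the following properties. Away from finitely many \emph{exceptional} values of $z$, it is a smooth $d$-sheeted covering of the base and is disjoint from $C$. Near each exceptional fiber it is holomorphic, and it fails these conditions at exactly one point, which is one of:
\begin{itemize}
\item a simple tangency with the fiber;
\item a singular point $y^{2k+1}=z^{4k+2}$, in local coordinates, with $1\leq k<h$;
\item a point where $B$ is transverse to both $C$ and the fiber.
\end{itemize}
Place $C$ at infinity in each fiber. The braid monodromies of the three kinds of point are then a half twist, a twist $T_J^2$, and a push. So a system of paths to the exceptional values, taken in counterclockwise order and recorded from right to left, gives a word with product $T^{-C\cdot C}$. Changing the paths realizes all Hurwitz moves. Conversely, every word $w$ with product $T^{-n}$ comes from a triple: assemble $B$ from the local models over a disk, close it up with $d$ disjoint sections of $\cO(-n)$ over the complementary disk, and let $C$ be the section at infinity.

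Suppose the number $L=B\cdot C$ of pushes is even. Then $[B]$ is divisible by $2$, and there is a double cover branched along $B$. Over a singular point of $B$, one weighted blowup resolves the cover and leaves a single node in the fiber. We obtain a genus $h$ Lefschetz fibration $X(w)$ with a map $\pi\colon X(w)\to P$. Its vanishing cycles are the preimages of the arcs and of the curves $\partial J$ belonging to the letters other than pushes \cite{F1,ST}. For instance $X(\wZ)=Z_h$, $X(\wH^2)=H_h$ and $X(\wY^{2})=Y_h$.

\begin{Lem}\label{lem:all}
Every hyperelliptic Lefschetz fibration of genus $h\geq2$ over $S^2$ is $X(w)$ for a closed word $w$ with an even number of pushes.
\end{Lem}

\begin{proof}
Lift each Dehn twist of its monodromy to a letter. The product is trivial in the mapping class group of the sphere with $d$ marked points. By the Birman exact sequence, it lies in the group generated by $T$ and the $\rho_j$. Since $\rho_d\cdots\rho_1=T^{-2}$, we can append pushes to obtain a closed word. In $\Mod(\Sigma_h)$, the braid $T$ lifts to the identity and each push lifts to the hyperelliptic involution. So the number of pushes is even.
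\end{proof}

On $\F_n$, let $\Delta_\infty$ be a section of square $-n$, and let $\Delta_0=\Delta_\infty+nF$.

\begin{Prop}\label{prop:models}
\begin{itemize}
\item[(a)] For $a,b\geq0$, the words $\wH^a\wR^b$ and $\wZ\wH^a\wR^b$ come from triples in $\F_0$ and $\F_1$, respectively, in which $B$ is a smooth algebraic curve.
\item[(b)] For $\ell,s\geq1$, the word $\wY^{2\ell}\wR^{s-1}$ comes from a triple in $\F_{2\ell}$ in which $B$ is the union of $\Delta_\infty$ and a smooth curve in $|(2h+1)\Delta_0|$, and $C\in|\Delta_0+(s-1)F|$.
\end{itemize}
\end{Prop}

\begin{proof}
Constant sections of $\F_0$ give the empty word. A general plane curve of degree $d$, with $C$ the exceptional curve of $\F_1$, gives $\wZ$ \cite{Mo}.

Let $F_0=\{z=0\}$ be a general fiber, and replace $C$ by a general small deformation of $C+F_0$. Away from $F_0$ the monodromy is unchanged. After rescaling $z$ near $F_0$, the curve $B$ converges to $d$ constant sections, and the new section converges to the graph of a M\"obius transformation. It therefore runs once over the fiber and meets the marked points along a basis. This inserts a conjugate of $\wR$ into the word.

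Similarly, replace $B$ by a general small deformation of $B+F_0$. In case (a), the class $B$ is nef, so $H^1(\cO(B))=0$ and the rescaled limit is the graph of a general rational function of degree $d$ on $F_0$. Such curves form a connected family. We may thus compute the inserted word on a smoothing of the union of $d-1$ constant sections and one M\"obius graph. Each node gives two equal half twists, so the word is conjugate to $\rho_1\,\mu_d\mu_d\cdots\mu_2\mu_2$, where $\mu_j$ is the half twist about the arc from the first to the $j$th point in the upper half of $D$. Moving the first $d-1$ letters of $\lambda\bl$ to the right shows that this word is equivalent to $\wH$. With Lemma~\ref{lem:ZHR}, this proves (a).

For (b), take in $\F_1$ the union of $\Delta_\infty$ and the lines $y^{d-1}=z^{d-1}$, and let $C$ be the line $y=1$. In the fiber coordinate $y/z$, the marked points are constant and $C$ is the graph of $1/z$. So we get the pushes $\rho_{d-1}\cdots\rho_1$, and at $z=0$ the twist about $\partial J_{a_d}$. Smoothing the lines replaces this twist by $(\sigma_{d-2}\cdots\sigma_1)^{d-1}$ \cite{Mo}, which gives $\wY$. A cyclic base change of degree $2\ell$, branched at two nearby general values, gives $\wY^{2\ell}$ in $\F_{2\ell}$. Now add $s-1$ fibers to $C$.
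\end{proof}

\section{The pencils $\cP(w)$}\label{sec:pencils}

Let $w$ be a word with an even number $L$ of pushes and with product $T^{2-m}$, where $m\geq1$. Insert $m$ extra symbols, called \emph{holes}, anywhere in $w$. Embed $D$ in a sphere. Outside $D$, draw disjoint paths $\eta_1,\dots,\eta_{L+m}$ leaving $o$ in counterclockwise order, one for each push or hole as $w$ is read from right to left. We call them \emph{rays}. Mark the endpoint of the ray of a push, and remove a small disk at the endpoint of the ray of a hole. Call the resulting surface $S$. Its double cover branched at the $d+L$ marked points, and trivial over the boundary, has genus $g=h+L/2$ and $2m$ boundary components.

Define a sequence $\Phi(w)$ of Dehn twists on this cover by the following substitutions.
\begin{itemize}
\item A half twist, or a letter $T_J^2$, becomes the twist about the preimage of its arc, or of $\partial J$.
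\item A push $\rho_\alpha$ with ray $\eta$ becomes $t_et_{e'}$, where $e$ and $e'$ are the preimages of the arcs $\eta\cup\alpha$ and $\eta\cup T(\alpha)$.
\item A hole with ray $\eta$ becomes $t_xt_{x'}$. Here $x$ and $x'$ are the two lifts of the curve $\chi$ that bounds a neighborhood of the union of $D$, $\eta$ and the removed disk.
\end{itemize}
In the second case, let $U$ be a neighborhood of $D\cup\eta$, and let $\sigma$ be the half twist about $\eta\cup\alpha$. The lantern relation gives $\sigma T\sigma T=T_UT_{J_\alpha}$. So $t_et_{e'}$ is a lift of
\begin{equation}\label{eq:pair}
\sigma\cdot T\sigma T^{-1}=T_U\,\rho_\alpha\,T^{-1}.
\end{equation}
This product commutes with $T$. Hence replacing $\alpha$ by $T^{\pm1}(\alpha)$ changes $\Phi(w)$ by a Hurwitz move.

\begin{Thm}\label{thm:pencil}
The sequence $\Phi(w)$ is the monodromy factorization of a genus $g$ Lefschetz pencil $\cP(w)$ with $2m$ base points on $X(w)$. Up to isomorphism, $\cP(w)$ depends only on the Hurwitz class of $w$, and not on the placement of the holes. If $w$ comes from a triple $(P,B,C)$ with $B$ a smooth algebraic curve, then $\cP(w)$ is isomorphic to the pullback of a generic pencil in $|C+F|$.
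\end{Thm}

\begin{proof}
Take a triple for $w$, so that $C\cdot C=m-2$, and assume that $z=\infty$ is not exceptional. Let $u\in H^0(\cO(C))$ vanish on $C$, and choose $u_0,u_1\in H^0(\cO(C+F))$. For small $\epsilon\neq0$, consider the holomorphic pencil
\[
S_\theta=\{(z-\theta)u+\epsilon(u_1-\theta u_0)=0\}\subset P.
\]
Since $H^1(\cO(F))=0$, we can prescribe the polynomial $v=(u_1-zu_0)|_C$ of degree $m$. Choose its roots distinct and not exceptional. Then there are $m$ transverse base points, close to the zeros of $v$ on $C$. A member of the pencil is either a section, which we identify with the $z$-sphere, or it contains the fiber through a base point. So there are $m$ singular members, one near each root of $v$, and each is the union of a fiber and a section.

As $\epsilon\to0$, the curve $S_\theta$ converges to the union of $C$ and the fiber over $\theta$, smoothly away from their intersection. Hence it is transverse to $B$ except near the exceptional points of $B$, where everything is holomorphic. Suppose $\theta$ is far from the exceptional values and the roots of $v$. Then $S_\theta\cap B$ consists of $L$ points near $B\cap C$ and a cluster of $d$ points
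\[
z=\theta-\epsilon\zeta+O(\epsilon^2),\qquad \zeta=(u_1-zu_0)/u .
\]
Here $\zeta$ is an affine coordinate on the fiber over $\theta$, with pole on $C$, evaluated at the points of $B$. So the cluster is a small copy of $D$. It travels with $\theta$ and braids as $B$ does, while the other marked points and the base points stay almost still.

Choose paths from a reference value of $\theta$ to the exceptional values and to the roots of $v$, which serve as the holes. Dragging the cluster back along the paths to the pushes and holes turns these paths into the rays. It remains to find the vanishing cycles at the end of each path. They are the preimages of the vanishing arcs of $B$ and of the vanishing cycles of the pencil on $P$; see \cite[\S2.2]{Au2}.

Near a vertical tangency or a singular point of $B$, the function $\theta$ is a small holomorphic perturbation of $z$. It has one nondegenerate critical point on $X(w)$, with the same vanishing cycle as $z$, and this cycle lies over the cluster.

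Near a root of $v$, the cluster and one base point stay in a small disk, and all other marked points and base points stay outside it. This disk degenerates to the fiber component of the singular member. So the vanishing cycle on $P$ is $\chi$. The node is not on $B$, so it has two preimages, with vanishing cycles $x$ and $x'$.

Near a point of $B\cap C$ over $z_0$, we have $u=\kappa(z-z_0)+\cdots$ on $B$, with $\kappa\neq0$. Put $\delta^2=\epsilon v(z_0)/\kappa$, $z=z_0+\delta\xi$ and $\theta=z_0+\delta\theta'$. As $\epsilon\to0$, the restriction of the pencil to this branch of $B$ converges to
\[
\theta'=\xi+1/\xi,
\]
which has two simple critical points. The other $d-1$ points of the cluster form a disk $J_\alpha$ that shrinks to the point $\xi=\theta'$, and this point never meets the two solutions $\xi$. For large real $\theta'$, one solution is in the cluster and the other is the endpoint of the ray. As $\theta'$ decreases to $2$, they collide along a segment that crosses $\partial D$ once. So one vanishing arc is $\eta\cup\alpha$. As $\theta'$ goes around a large circle, $D$ is translated once around the endpoint of $\eta$ while its points undergo $\rho_\alpha$. The total monodromy is thus $T_UT^{-1}\rho_\alpha$. By \eqref{eq:pair}, the other vanishing arc is $\eta\cup T(\alpha)$.

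This shows that the monodromy is $\Phi(w)$. Every equivalent word, with every placement of the holes, is obtained from the same pencil by another system of paths. Finally, suppose $B$ is smooth and algebraic. The pencils in $|C+F|$ with transverse base points, with base points and nodes off $B$, and with at worst simple tangencies to $B$ form a Zariski open set. This set is connected and contains our pencil.
\end{proof}

By the same connectedness, the pullback of a generic pencil does not depend on the choice of the smooth curve $B$ in its linear system.

\subsection{The pencils $Y'_{h,\ell}[s]$}
For $\ell,s\geq1$ we define
\[
Y'_{h,\ell}[s]=\cP(\wY^{2\ell}\wR^{s-1}).
\]
By Proposition~\ref{prop:models}, this is the holomorphic pencil on $Y_h(\ell)$ pulled back from $|\Delta_0+sF|$ on $\F_{2\ell}$. It has
\begin{equation}\label{eq:gm}
g=(2h+1)\ell+(h+1)s-1,\qquad m=2\ell+2s .
\end{equation}

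\subsection{The pencils $X'_{g,h}[i]$}
We recall the definition from \cite[\S3]{F3}. Let $L=2g-2h=(p-1)d+2r$ and $q=2p-1-i$. Take a sphere with marked points $1,\dots,d+L$ on the real axis and with $i+1$ holes near infinity, and let $D$ contain the first $d$ points. Put $\lambda_j=\sigma_j\cdots\sigma_{j+d-2}$ and $\bl_j=\sigma_{j+d-2}\cdots\sigma_j$, and let
\[
\tau_j=\bl_j^{-1}\sigma_{j+d-1}\bl_j,\qquad \upsilon_j=\lambda_j\sigma_{j+d-1}\lambda_j^{-1}.
\]
Then $X'_{g,h}[i]$ is given by the lift to the double cover of
\begin{equation}\label{eq:fuller}
\tau_1\cdots\tau_L\,\upsilon_L\cdots\upsilon_1\;t_{\chi_{i+1}}\cdots t_{\chi_1}\;\lambda^{dq+2r}\,\bl^{2r}.
\end{equation}
The curve $\chi_k$ encloses $D$ and the $k$th hole. These curves form the configuration of the generalized lantern relation in the complement of $D$ and a round disk about the other $L$ marked points.

\begin{Prop}\label{prop:fuller}
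The pencil $X'_{g,h}[i]$ is isomorphic to $\cP(\wZ^q\wH^{2r}\wR^{p-1})$.
\end{Prop}

\begin{proof}
Join $o$ to the points $d+1,\dots,d+L$ by rays $\eta'_1,\dots,\eta'_L$ in the upper half plane. Join $o$ to the holes by rays passing down between $D$ and the point $d+1$; these precede $\eta'_1$, and they give the curves $\chi_k$.

Move $\tau_1,\tau_2,\dots$ in turn to the right, until each stands next to the corresponding $\upsilon_j$. The first $2L$ letters of \eqref{eq:fuller} become $\Pi_L\cdots\Pi_1$, where $\Pi_j$ is the pair $\tau_j\upsilon_j$ conjugated by $\tau_1\cdots\tau_{j-1}$. We have
\[
\tau_1\cdots\tau_{j-1}=\bl^{1-j}f_j,\qquad f_j=(\sigma_d\cdots\sigma_1)(\sigma_{d+1}\cdots\sigma_2)\cdots(\sigma_{d+j-2}\cdots\sigma_{j-1}).
\]
The braid $f_j$ carries the points $j,\dots,j+d-1$ rigidly into $D$, passing above the first $j-1$ points. It therefore conjugates $\lambda_j$ and $\bl_j$ to $\lambda$ and $\bl$, and it carries the arc of $\sigma_{j+d-1}$ to $\eta'_j\cup a_d$. So the two arcs of $\Pi_j$ are $\eta'_j\cup\alpha_j$ and $\eta'_j\cup\bl^{1-j}\lambda(a_d)$, where $\alpha_j=\bl^{-j}(a_d)$. The braid $T\bl^{-1}\lambda^{-1}=T_{J_{a_1}}$ fixes $\bl^{-1}(a_d)=T^{-1}(a_1)$, so the second spoke is $T(\alpha_j)$. Also $\rho_{\alpha_j}=\rho_j$.

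Thus the lift of \eqref{eq:fuller} is equivalent to $\Phi(\rho_L\cdots\rho_1\lambda^{dq+2r}\bl^{2r})$; the two families of lifts of the $\chi_k$ lie on opposite sheets and commute. By Lemma~\ref{lem:ZHR}, this word is equivalent to $\wZ^q\wH^{2r}\wR^{p-1}$.
\end{proof}

\section{From fibrations to pencils}\label{sec:theorem}

We can now state the main theorem. Part (b) contains the main theorem of \cite{F3}.

\begin{Thm}\label{thm:main}
\begin{itemize}
\item[(a)] For every hyperelliptic Lefschetz fibration $X\to S^2$ of genus $h\geq2$, there is a word $w$ such that $\Phi(w\wR^k)$ is the monodromy of a Lefschetz pencil on $X$ for all $k\geq0$. Increasing $k$ by one adds $h+1$ to the genus and $4$ to the number of base points.
\item[(b)] Every $X'_{g,h}[i]$ is isomorphic to a holomorphic pencil on $Z_h(2p-1-i)\,\#_f\,H_h(r)$. This is the pullback of a generic pencil of sections of square $i+1$ under a double cover of $\F_0$, if $i$ is odd, or of $\F_1$, if $i$ is even.
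\item[(c)] Let $h,\ell,s\geq1$. The pencil $Y'_{h,\ell}[s]$ is isomorphic to one of the pencils $X'_{g,h}[i]$ if and only if
\[
s\text{ is odd}\qquad\text{and}\qquad \ell=(h-1)s+2 .
\]
In that case $g=(2h+1)\ell+(h+1)s-1$ and $i=2\ell+2s-1$, and the total space is $H_h(h\ell)$.
\end{itemize}
\end{Thm}

We first give three consequences. Let $\Sigma$ denote the fiber class of a holomorphic pencil $\cP(w)$, and write $F$ also for the fiber class of $X(w)$. The canonical class of $P$ is $-2(C+F)+(m-2)F$, and $B\cdot(C+F)=2g+2$. The double cover formula then gives
\begin{equation}\label{eq:K}
K=(h-1)\Sigma+(g-1-hm)F .
\end{equation}
For the values in \eqref{eq:gm}, the last coefficient is $\ell-2-(h-1)s$.

\begin{Cor}\label{cor:horikawa}
For every odd $\ell\geq3$, generic canonical pencils on the Horikawa surfaces $Y_2(\ell)$ and $H_2(2\ell)$ are isomorphic to each other and to $X'_{8\ell-7,2}[4\ell-5]$. In particular, both genus $17$ pencils of \cite{Au2} are isomorphic to $X'_{17,2}[7]$.
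\end{Cor}

\begin{proof}
Take $h=2$ and $s=\ell-2$ in Theorem~\ref{thm:main}(b) and (c). By \eqref{eq:K} we have $K=\Sigma$ on both surfaces. Every canonical curve is pulled back from $P$, because $p_g(P)=0$.
\end{proof}

\begin{Cor}\label{cor:symp}
Let $h\geq2$, let $s\geq1$ be odd, and let $\ell=(h-1)s+2$. Then $Y_h(\ell)$ and $H_h(h\ell)$, with K\"ahler forms in their canonical classes, are symplectomorphic.
\end{Cor}

\begin{proof}
On both surfaces $K=(h-1)\Sigma$ and $\Sigma$ is ample. By Gompf's theorem, a pencil whose fibers are Poincar\'e dual to a compatible symplectic form determines that form up to isotopy; see \cite{Go} and \cite[\S2.1]{Au2}.
\end{proof}

\begin{Cor}
For $h$ and $\ell$ as in Corollary~\ref{cor:symp}, the manifold $H_h(h\ell)$ carries infinitely many pairs of non-isomorphic pencils with the same genus and the same number of base points.
\end{Cor}

\begin{proof}
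For each $s'\neq s$, compare $Y'_{h,\ell}[s']$ with the pencil $X'_{g,h}[i]$ having the same genus and number of base points. By \eqref{eq:generic} below, the latter lies on $H_h(h\ell)$.
\end{proof}

\subsection{A sweeping lemma}
Fix a word with its holes and rays. For $j\geq1$ and a nonempty fan $V$ in $D$, let $\gamma(j,V)\subset S$ be the curve around a regular neighborhood of $\eta_1\cup\dots\cup\eta_j\cup V$, including the holes at the ends of these rays. Up to isotopy, it depends on $V$ only through the product of $V$. We consider it only when it encloses an even number of marked points, so that it has two closed lifts. The lemma shows how twists from $\Phi(w)$ make this curve absorb one more ray.

\begin{Lem}[The Sweeping Lemma]\label{lem:sweep}
Let $y$ be a lift of $\gamma(j,V)$.
\begin{itemize}
\item[(a)] Suppose that $\eta_{j+1}$ belongs to a push along $\alpha$, and that $V=(\alpha,V')$. Then $t_e(y)$ is a lift of $\gamma(j+1,V')$.
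\item[(b)] Suppose that $\eta_{j+1}$ belongs to a hole, that $V=(\beta)$, and that $(V',\beta)$ is a basis. Then one of $t_x(y)$ and $t_{x'}(y)$ is a lift of $\gamma(j+1,V')$.
\end{itemize}
\end{Lem}

\begin{proof}
(a) The paths $\eta_1,\dots,\eta_{j+1},\alpha,V'$ leave $o$ in counterclockwise order. As in \eqref{eq:artin}, the half twist about $\eta_{j+1}\cup\alpha$ carries $\alpha$ to $\eta_{j+1}$, and it fixes $\eta_1,\dots,\eta_j$ and $V'$.

(b) Let $u$ be the loop $\eta_1\cdots\eta_j$, and let $v$ be the product of $\eta_{j+1}$ and $V'$. Draw the regions enclosed by $u$, $v$ and $\beta$ as the lower left, lower right and top vertices of a triangle with center $o$. Then $\gamma(j,V)$ is a thin oval around the left side, and $\chi$ is a thin oval around the right side. They cross twice and bound a bigon that contains only the endpoint of $\beta$. Let $o'$ be the corner of the bigon inside the triangle. Oriented counterclockwise and based at $o'$, the two ovals represent $\beta u$ and $v\beta$.

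Name the lifts of $\chi$ so that $x$ meets $y$ over $o'$. The bigon contains exactly one branch point, so $x$ does not meet $y$ over the other corner. Hence $x$ and $y$ meet once. At $o'$ the left oval heads up and to the right, and the right oval heads down and to the right. So a right turn takes us from $y$ onto $x$ in its positive direction, and $t_x(y)$ is homotopic to the concatenation of $y$ and $x$. This loop projects to $\beta u\cdot v\beta$, which is conjugate to $uv\beta^2$. The lifts of $\beta^2$ are null-homotopic in the branched cover. Therefore $t_x(y)$ is homotopic, and so isotopic, to a lift of $uv=\gamma(j+1,V')$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
For (a), take the word given by Lemma~\ref{lem:all} and append copies of $\wR$ until $m\geq1$. Each further copy adds $d$ to $L$ and $2$ to $m$, and does not change $X(w)$. Now apply Theorem~\ref{thm:pencil}.

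For (b), write $q=2k+q_0$ with $q_0\in\{0,1\}$. Then $k\leq p-1$, and Lemma~\ref{lem:ZHR} gives
\[
\wZ^q\wH^{2r}\wR^{p-1}\sim\wZ^{q_0}\wH^{2r+dk}\wR^{p-1-k}.
\]
Since $q_0=0$ exactly when $i$ is odd, the claim follows from Propositions~\ref{prop:models} and \ref{prop:fuller} and Theorem~\ref{thm:pencil}.

We turn to (c). Write $2h\ell=dk+2r$ with $0\leq r\leq h$. Then $\wH^{2h\ell}\wR^{\ell+s-1}\sim\wZ^{2k}\wH^{2r}\wR^{k+\ell+s-1}$. So, with $g$ and $m=i+1$ as in \eqref{eq:gm}, Proposition~\ref{prop:fuller} gives
\begin{equation}\label{eq:generic}
X'_{g,h}[i]\cong\cP(\wH^{2h\ell}\wR^{\ell+s-1}).
\end{equation}
For this $h$, it is the only one of Fuller's pencils with the same genus and number of base points as $Y'_{h,\ell}[s]$. Its total space is $H_h(h\ell)$, a double cover of $\F_0$ with connected branch curve.

\medskip\noindent\emph{Necessity.} The following parity argument is that of \cite[\S2.3]{Au2}. On $Y_h(\ell)$, the class $\Sigma-sF=\pi^*\Delta_\infty+2\ell F$ is divisible by $2$, since $\Delta_\infty$ is part of the branch curve. On $H_h(h\ell)$, we use the exact sequence
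\[
H^1(P,B;\mathbb Z/2)\longrightarrow H^2(P;\mathbb Z/2)\xrightarrow{\ \pi^*\ }H^2(H_h(h\ell);\mathbb Z/2)
\]
of the branched double cover. Its first term vanishes because $B$ is connected and $P$ is simply connected. So $\Sigma-sF$ is not divisible by $2$ on $H_h(h\ell)$.

An isomorphism of pencils preserves $\Sigma$ and $K$, and both surfaces are simply connected. If $\ell-2-(h-1)s\neq0$, then by \eqref{eq:K} it preserves $F$, and hence $\Sigma-sF$. If $s$ is even, it preserves $\Sigma-sF$ modulo $2$. Both cases are impossible.

\medskip
For sufficiency, let $s$ be odd and $\ell=(h-1)s+2$, so that $2\ell=(d-4)s+4$. Order the blocks of $\wY^{2\ell}\wR^{s-1}$ as
\[
w=\wY^2\,(\wY^{d-4}\wR)^{s-1}\,\wY^{d-2},
\]
and read this word from right to left. We have
\[
m=(d-2)s+4,\qquad L=(d-2)(m-1)+2 .
\]
Number the pushes $1,\dots,L$. Place a hole immediately after each push whose number is congruent to $1$ modulo $d-2$, and count it as part of the same block. This uses exactly $m$ holes, and the last one is followed by a single push.

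\medskip\noindent\emph{Step 1: the sweep.} We apply Lemma~\ref{lem:sweep} to all the rays in turn, keeping track of the fan $V$. As we go, we choose the pushes of each block. Lemma~\ref{lem:Y}(a) allows this for the blocks $\wY$, and Lemma~\ref{lem:ZHR} allows us to write a block $\wR$ using any basis.

Take the first push along $a_{d-1}$. Its vanishing cycle $e_1$ is a lift of $\gamma(1,V)$ with $V=(a_{d-1})$. A push removes one spoke from $V$, and a hole turns one spoke into $d-1$. So the holes occur exactly when $V$ has one spoke.

Say that $V$ is in \emph{standard form} if $V=(\alpha_j,\dots,\alpha_{d-2},\beta)$ with $1\leq j\leq d-1$, where $(\alpha_1,\dots,\alpha_{d-2},\beta,\beta')$ is a basis in which $\beta$ or $\beta'$ ends at the special point. Any nonempty fan with fewer than $d$ spokes can be put in standard form without changing its product: move the spoke to the special point, if there is one, to the last place, and then extend to a basis. The initial fan is in standard form for $(a_1,\dots,a_d)$.

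In a run of blocks $\wY$, we keep $V$ in standard form. If $j\leq d-2$, we take the next push along $\alpha_j$, which increases $j$ by one. If $j=d-1$, the next symbol is a hole. It changes $V$ to $(\alpha_1,\dots,\alpha_{d-2},\beta\beta'\beta^{-1})$, which is in standard form for the basis ending in $(\beta\beta'\beta^{-1},\beta)$. So the spokes $\alpha_1,\dots,\alpha_{d-2}$ stay the same throughout the run, and all its pushes are along them. The exceptions are the very first push of $w$ and, as we will see, the very last.

Each block $\wR$ is preceded by a multiple of $d-2$ pushes, since $\wY^{d-2}$ has $(d-1)(d-2)$ pushes and $\wY^{d-4}\wR$ has $(d-2)^2$. So when we reach it, $V$ has two spokes. Write $V=(b_1,b_d)$ for a basis $(b_1,\dots,b_d)$; this is possible because the missing spokes can also be inserted between the two given ones. Write the block as $\rho_{b_d}\cdots\rho_{b_1}$. Its holes follow its first and its $(d-1)$st push. Put $b'=(b_2\cdots b_{d-1})^{-1}b_1(b_2\cdots b_{d-1})$. Then both $(b_2,\dots,b_{d-1},b',b_d)$ and $(T(b_d),b_2,\dots,b_{d-1},b')$ are bases, and the fan changes as follows:
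\begin{align*}
(b_1,b_d)&\xrightarrow{\text{push}}(b_d)\xrightarrow{\text{hole}}(b_2,\dots,b_{d-1},b')\xrightarrow{d-2\text{ pushes}}(b')\\
&\xrightarrow{\text{hole}}(T(b_d),b_2,\dots,b_{d-1})\xrightarrow{\text{push}}(b_2,\dots,b_{d-1}).
\end{align*}
The last step uses $\rho_{T(b_d)}=\rho_{b_d}$. We then return $V$ to standard form and continue.

After the last hole, $V=(\alpha_1,\dots,\alpha_{d-2},\beta)$, where the $\alpha_j$ are those of the final run of blocks $\wY$. We claim that $V$ omits the special point. The initial fan omits it. Whether $V$ reaches it changes at each of the $m$ holes, at exactly one push in each of the $s-1$ blocks $\wR$, and at no other time. Since $m$ is even and $s$ is odd, the claim follows.

Rewrite $V$ as $(\beta'',\alpha_1,\dots,\alpha_{d-2})$ with the same product, and take the last push along $\beta''$. By the claim, this fan omits the special point, so Lemma~\ref{lem:Y}(a) applies to the last block. The sweep ends at a lift of $\gamma(L+m,(\alpha_1,\dots,\alpha_{d-2}))$. On its other side, this curve bounds a disk with no holes and two marked points. That disk is a neighborhood of an arc $c\subset D$ which is disjoint from $\alpha_1,\dots,\alpha_{d-2}$ and has one end at the special point. Let $\tilde c$ be the preimage of $c$.

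From now on $w$ denotes the word with its blocks in these chosen forms. We have selected one twist of $\Phi(w)$ for each ray. Calling them $t_1=t_{e_1},t_2,\dots,t_{L+m}$ from right to left, we have shown that
\begin{equation}\label{eq:sweep}
t_{L+m}\cdots t_2\,(e_1)=\tilde c .
\end{equation}

\medskip\noindent\emph{Step 2: the partial conjugation.} Let $t=t_{\tilde c}$. Write $\Phi(w)=\Phi_2\Psi\Phi_1$, where $\Phi_2$ comes from the last block $\wY$ and $\Psi$ comes from the block $\wY$ just before it. We claim that
\begin{equation}\label{eq:partial}
\Phi_2\,\Psi\,\Phi_1\sim\Phi_2\,t(\Psi)\,\Phi_1 .
\end{equation}

By \eqref{eq:pair}, the twists substituted for a letter cover a map which preserves $D$ and acts on it as that letter, up to a power of $T$. The twists substituted for a hole cover a map which is the identity on $D$. Since $\wY$ is closed, the products of $\Psi$ and of $\Phi_2$ both fix $\tilde c$, and so they commute with $t$.

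Let $\Psi_0$ be the subsequence of selected twists in $\Psi$. The pushes of this block are along the spokes $\alpha_j$, which miss $c$, and the curves $\chi$ miss $D$. So every twist in $\Psi_0$ commutes with $t$. Moving the unselected twists to the left gives $\Psi\sim A\Psi_0$ for some sequence $A$. Then $t(\Psi)\sim t(A)\Psi_0$, and the product of $A$ commutes with $t$. Let $f$ be the product of $\Phi_2$, and put $A'=f(A)$ and $\Theta=\Phi_2\Psi_0\Phi_1$. Since $f$ commutes with $t$, the two sides of \eqref{eq:partial} are equivalent to
\[
A'\,\Theta\qquad\text{and}\qquad t(A')\,\Theta .
\]

The sequence $\Theta$ contains all the selected twists, in order. Move $t_1$ to its left end, letting it be conjugated by each selected twist that it passes and letting it conjugate each unselected one. By \eqref{eq:sweep}, this gives $\Theta\sim t\cdot\Theta'$ for some $\Theta'$. The product of $A'$ commutes with $t$, so
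\[
A'\cdot t\sim t\cdot A'\sim t(A')\cdot t .
\]
This proves \eqref{eq:partial}.

The half twist $\sigma_c$ about $c$ is supported in $D$ and lifts to $t$. So the right side of \eqref{eq:partial} is $\Phi(w')$, where $w'$ is obtained from $w$ by conjugating one block $\wY$ by $\sigma_c$. Since $c$ ends at the special point, $\sigma_c\notin G$. Lemma~\ref{lem:Y}(b) now gives
\[
w'\sim\wY^{2\ell-1}\sigma_c(\wY)\,\wR^{s-1}\sim\wH^{2h\ell}\wR^{\ell+s-1}.
\]
By Theorem~\ref{thm:pencil} and \eqref{eq:generic}, $Y'_{h,\ell}[s]\cong\cP(w)\cong\cP(w')\cong X'_{g,h}[i]$. \qed

\section{Remarks}

\subsection{Horikawa surfaces}
For $h=2$, $\ell=3$ and $s=1$, the sweep passes through $30$ pushes and $8$ holes. The equivalence \eqref{eq:partial} uses only Hurwitz moves in the mapping class group of the genus $17$ surface with its $16$ boundary components fixed. Corollary~\ref{cor:symp} with $h=2$ is the theorem of \cite{AAK}, of which we thus obtain a different proof. For $h=1$, the condition in Theorem~\ref{thm:main}(c) says that $\ell=2$ and $s$ is odd, so that the surface is K3 and the fiber class is primitive. In that case the isomorphism agrees with the connectedness of the moduli space of primitively polarized K3 surfaces of a given degree.

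\subsection{Other fiber sums}
Theorem~\ref{thm:main}(c) decides the isomorphism problem between the pencils $Y'_{h,\ell}[s]$ and $X'_{g,h}[i]$, but it does not decide every case of the diffeomorphism problem between $Y_h(\ell)$ and $H_h(h\ell)$. For $h,\ell\geq2$ these surfaces are minimal of general type, so the divisibility of $K$ is a diffeomorphism invariant \cite{FrM}. By \eqref{eq:K} and the parity argument above, the divisibilities are $\gcd(2h-2,\ell-2)$ and $\gcd(h-1,\ell-2)$. They agree exactly when $(\ell-2)/(h-1)$ has odd numerator in lowest terms. When this ratio is an integer, Corollary~\ref{cor:symp} therefore shows that the surfaces are diffeomorphic if and only if it is odd. We have not settled the case of a non-integral ratio with odd numerator, which first occurs at $h=\ell=3$. There the canonical class is not a multiple of the fiber class of any of our pencils, and one would have to replace the section $C$ by a multisection.

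\begin{thebibliography}{99}
\bibitem{AAK} A. Akhmedov, D. Auroux and L. Katzarkov, \emph{Canonical symplectic forms on Horikawa surfaces}, arXiv:2612.00600.
\bibitem{AK} A. Akhmedov and L. Katzarkov, \emph{Diffeomorphisms between Horikawa surfaces on the Noether line}, arXiv:2612.00580.
\bibitem{Au1} D. Auroux, \emph{Fiber sums of genus 2 Lefschetz fibrations}, Turkish J. Math. 27 (2003), 1--10.
\bibitem{Au2} D. Auroux, \emph{The canonical pencils on Horikawa surfaces}, Geom. Topol. 10 (2006), 2173--2217.
\bibitem{AuK} D. Auroux and L. Katzarkov, \emph{A degree doubling formula for braid monodromies and Lefschetz pencils}, arXiv:math/0605001.
\bibitem{BH} R. \.{I}. Baykur and K. Hayano, \emph{Hurwitz equivalence for Lefschetz fibrations and their multisections}, arXiv:1504.03051.
\bibitem{BHM} R. \.{I}. Baykur, K. Hayano and N. Monden, \emph{Unchaining surgery and topology of symplectic 4-manifolds}, arXiv:1903.02906.
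\bibitem{En} H. Endo, \emph{A generalization of Chakiris' fibrations}, in Groups of Diffeomorphisms, Adv. Stud. Pure Math. 52, 2008.
\bibitem{FM} B. Farb and D. Margalit, \emph{A Primer on Mapping Class Groups}, Princeton University Press, 2012.
\bibitem{FrM} R. Friedman and J. Morgan, \emph{Algebraic surfaces and Seiberg--Witten invariants}, J. Algebraic Geom. 6 (1997), 445--479.
\bibitem{F1} T. Fuller, \emph{Hyperelliptic Lefschetz fibrations and branched covering spaces}, Pacific J. Math. 196 (2000), 369--393.
\bibitem{F2} T. Fuller, \emph{Unchaining surgery, branched covers, and pencils on elliptic surfaces}, arXiv:2108.04868.
\bibitem{F3} T. Fuller, \emph{Branched covers and pencils on hyperelliptic Lefschetz fibrations}, arXiv:2208.00490.
\bibitem{Ga} F. A. Garside, \emph{The braid group and other groups}, Quart. J. Math. Oxford 20 (1969), 235--254.
\bibitem{Go} R. E. Gompf, \emph{Toward a topological characterization of symplectic manifolds}, J. Symplectic Geom. 2 (2004), 177--206.
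\bibitem{GS} R. E. Gompf and A. I. Stipsicz, \emph{4-Manifolds and Kirby Calculus}, Amer. Math. Soc., 1999.
\bibitem{Ho} E. Horikawa, \emph{Algebraic surfaces of general type with small $c_1^2$, I}, Ann. of Math. 104 (1976), 357--387.
\bibitem{Mo} B. Moishezon, \emph{Stable branch curves and braid monodromies}, Lecture Notes in Math. 862, Springer, 1981, 107--192.
\bibitem{ST} B. Siebert and G. Tian, \emph{On hyperelliptic $C^\infty$-Lefschetz fibrations of four-manifolds}, Commun. Contemp. Math. 1 (1999), 255--280.
\bibitem{Sm} I. Smith, \emph{Lefschetz pencils and divisors in moduli space}, Geom. Topol. 5 (2001), 579--608.
\end{thebibliography}

\end{document}
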